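\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Popular Matchings with Lower Quotas: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Hospital Residents problem with lower quotas (HRLQ). Residents and hospitals
rank each other strictly, and a matching is feasible if it meets the lower and the upper quota
of every hospital. Nasre and Nimbhorkar proved that, if a feasible matching exists, then some
feasible matching loses no election against another, and that a largest such matching can be
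computed efficiently. They also computed a matching that is popular amongst the maximum
cardinality feasible matchings.

We give a short, self-contained proof of both results, with the same running times. We replace
the lower quotas by budgets in a proposal algorithm and prove one inequality comparing its
output with an arbitrary matching. Feasibility, popularity and both cardinality guarantees
follow by substituting numbers for the budgets.
\end{abstract}

\section{Introduction}

An instance of the Hospital Residents problem with Lower Quotas (HRLQ) is a bipartite graph
$G=(\RR\cup\HH,E)$ on residents $\RR$ and hospitals $\HH$. Each vertex has at least one neighbor
and ranks its neighbors strictly. Each hospital $h$ has integer quotas
$0\le q^-(h)\le q^+(h)$. We write $n=|\RR|$.

\begin{definition}
A \emph{matching} is a set $M\subseteq E$ in which each resident $r$ has at most one partner
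$M(r)$, and each hospital $h$ has a set $M(h)$ of at most $q^+(h)$ partners. Its
\emph{deficiency} is $\df(M)=\sum_{h\in\HH}\max\{0,\,q^-(h)-|M(h)|\}$. It is \emph{feasible}
if $\df(M)=0$.
\end{definition}

Feasibility can conflict with stability. If the only resident is needed by her second choice,
then she and her first choice block the only feasible matching. Nasre and
Nimbhorkar~\cite{NN17} showed that this conflict disappears when stability is relaxed to
\emph{popularity}, which asks only that no feasible alternative win a vote.

\runin{Our contribution:} We give a new proof of their result, which is the following.

\begin{theorem}[\cite{NN17}]\label{thm:main}
Let $G$ be an HRLQ instance that has a feasible matching. The following matchings exist and
can be computed within the stated time.
\begin{enumerate}
\item A matching that is popular amongst the feasible matchings, and has maximum cardinality
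subject to this, in $O(|\RR|(|E|+|\HH|))$ time.
\item A matching that is popular amongst the maximum cardinality feasible matchings, in
$O(|\RR|^2(|E|+|\HH|))$ time.
\end{enumerate}
Each of them has its property however the hospitals pair up residents when voting.
\end{theorem}

The proof uses no earlier result. It needs no auxiliary instance, no dummy residents, no
alternating paths and no linear program.

\runin{Overview of the algorithm:} Hospitals make offers at increasing levels, and residents
favor higher levels. Each position of a hospital has a \emph{budget}, which caps the level that
the hospital will offer in order to fill it. We show that if a matching $N$ fills positions of
larger total budget than the output $M$, then $M$ beats $N$ by at least twice the difference.
But $M$ cannot win an election by more than $2n$ votes. So large budgets on the lower-quota
positions force $M$ to be feasible. These budgets then cancel in every comparison with a
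feasible $N$, and what is left of the same inequality is the theorem.

\runin{Organization of the paper:} Section~\ref{sec:votes} fixes the voting rule.
Section~\ref{sec:alg} gives the algorithm and proves the inequality. Sections~\ref{sec:pop}
and~\ref{sec:popmax} deduce the two parts of Theorem~\ref{thm:main}.

\runin{Related work:} Popularity goes back to G\"ardenfors~\cite{G75}. Repeating the proposals
of Gale and Shapley~\cite{GS62} at higher levels is an idea of Kir\'aly~\cite{Kiraly11}, which
Kavitha~\cite{Kavitha14} brought to popular matchings. It was extended to hospitals without
lower quotas in~\cite{BK17,NR17}. The proof in~\cite{NN17} encodes the levels in an instance
with dummy residents, establishes a list of structural invariants, and analyzes alternating
paths separately for feasibility, popularity and size. Krishnapriya et al.~\cite{KNNR18} run a
variant directly on $G$, and refer to the techniques of~\cite{NN17} for its correctness. Our
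algorithm is essentially the proposal process of these two papers, and we do not claim it as new.

The closest proofs to ours use dual certificates. Brandl and Kavitha~\cite{BK17} do so without
lower quotas. Kavitha~\cite{Kavitha21} and Nasre, Nimbhorkar, Ranjan and
Sarkar~\cite{NNRS21,NNRS24} allow lower quotas on both sides, in the one-to-one and the
capacitated settings respectively. They show by a separate argument that the output meets the
lower quotas as far as possible, and build from its levels a dual solution that certifies
popularity. Part~2 of our Lemma~\ref{lem:local} is the edge constraint of such a certificate.
Further extensions use matroid kernels~\cite{CKTY24} and parallel edges~\cite{Csaji24}. These
papers treat models that we do not consider here.

Our simplification is to prove the bound for arbitrary budgets and against \emph{all}
matchings, before anything is known about the feasibility or the size of the output. The
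separate arguments for those two properties then become unnecessary. Two other precedents
deserve mention. Reading levels as salaries recalls the process of Kelso and
Crawford~\cite{KC82}. Enforcing cardinality through a large penalty in the vote count appears,
for one-sided preferences, in Kavitha et al.~\cite{KKMSS22}.

\section{Notion of Popularity}\label{sec:votes}

We use the voting rule of~\cite{NN17}. The symbol $\bot$ stands for having no partner, and every
vertex ranks it last. Let $vote_u(x,y)$ be $1$, $-1$ or $0$ according as $u$ prefers $x$, prefers
$y$, or $x=y$. In an election between matchings $N$ and $M$, a resident $r$ casts the vote
$v(r)=vote_r(N(r),M(r))$.

\runin{Voting for a hospital:} A hospital $h$ pads both $N(h)$ and $M(h)$ with copies of $\bot$
to size $q^+(h)$. Entries common to the two multisets, including common copies of $\bot$, are
paired with themselves.\footnote{Common copies of $\bot$ must be treated in this way. Take three
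residents with the same list of three hospitals, each with quotas $1$ and $2$. If every resident
could be paired with $\bot$, the hospitals' votes would cancel, and each feasible matching would
lose to a cyclic shift of itself.} The other entries of $N(h)$ are paired with the other entries
of $M(h)$ by an arbitrary bijection, called the \emph{correspondence}. Each pair $(x,y)$, with
$x$ from $N(h)$ and $y$ from $M(h)$, contributes $vote_h(x,y)$. Let $\Delta(N,M)$ be the sum of
the votes of all residents and hospitals.

\begin{definition}
$N$ is \emph{more popular} than $M$ if $\Delta(N,M)>0$. A member $M$ of a set of matchings is
\emph{popular amongst} that set if no member is more popular than $M$.
\end{definition}

For fixed correspondences, $\Delta(M,N)=-\Delta(N,M)$. All our bounds hold for every choice of
correspondences, so we omit them from the notation.

\runin{Positions:} The \emph{positions} of $h$ are $(h,1),\dots,(h,q^+(h))$. A matching $M$
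\emph{fills} the positions in
\[
P(M)=\{(h,i): h\in\HH,\ 1\le i\le |M(h)|\}.
\]
Given an election between $N$ and $M$, assign the pairs of $h$ to its positions in order: first
the pairs of two residents, then those with one $\bot$, and last those with two. Write
$(N(p),M(p))$ for the pair at position $p$, and put $v(p)=vote_h(N(p),M(p))$. The pairs of $h$
with exactly one $\bot$ all have it on the same side. Hence $M(p)\ne\bot$ exactly for
$p\in P(M)$, and likewise for $N$. Note that a resident of $N(h)\cap M(h)$ has the same position
in both matchings. We now have
\[
\Delta(N,M)=\sum_{r\in\RR}v(r)+\sum_{p}v(p).
\]
Only a resident matched by $M$ or a position filled by $M$ can vote $-1$. Therefore
\begin{equation}\label{eq:trivial}
\Delta(N,M)\ \ge\ -2|M|\ \ge\ -2n .
\end{equation}

\section{Proposals with budgets}\label{sec:alg}

Lower quotas play no role in this section. Instead, the positions of each hospital $h$ have
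integer \emph{budgets} $b(h,1)\ge b(h,2)\ge\dots\ge b(h,q^+(h))\ge 0$. The \emph{worth} of a
matching $N$ is
\[
W(N)=\sum_{p\in P(N)}b(p).
\]

\runin{Hospitals' offers:} A hospital with preference list $r_1,\dots,r_m$ makes its offers in
the order
\[
(0,r_1),\dots,(0,r_m),\ \ (1,r_1),\dots,(1,r_m),\ \ (2,r_1),\dots
\]
where $(s,r)$ is an offer to $r$ at \emph{level} $s$.

\runin{Residents' choices:} Each resident $r$ holds a pair $(\lambda(r),M(r))$ consisting of a
level and a partner, initially $(0,\bot)$. Of two such pairs she prefers the one with the higher
level, and at equal levels she follows her preference list.

\runin{The algorithm:} Repeat the following step as long as possible, and then output $M$.
\begin{quote}
Choose a hospital $h$ with $|M(h)|<q^+(h)$ whose next offer $(s,r)$ satisfies
$s\le b(h,|M(h)|+1)$. It makes this offer, and $r$ keeps the better of $(s,h)$ and the pair she holds.
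\end{quote}
If $r$ is already matched to $h$, the step merely raises her level. Clearly $M$ is always a
matching, and unmatched residents have level $0$.

If all budgets are at most $B$, then at most $(B+1)|E|$ offers are made. Each takes constant
time, once we store the ranks on the edges and keep a list of the hospitals that can be chosen.
Indeed, a step affects only the proposer and the hospital that $r$ leaves. So the running time is
$O((B+1)|E|)$.

\subsection{Properties of the output}

From now on $M$ and $\lambda$ have their final values. Fix any matching $N$, feasible or not,
and any correspondences. We give each position a level as well:
\[
\lambda(p)=\begin{cases}\lambda(M(p)) & \text{if } p\in P(M),\\ b(p) & \text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:local}
The following hold for every position $p=(h,i)$.
\begin{enumerate}
\item $\lambda(p)\le b(p)$.
\item If $N(p)$ is a resident $r$, then $v(r)+v(p)\le 2\lambda(r)-2\lambda(p)$.
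\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of 1:} We may assume $p\in P(M)$. Suppose that $h$ made its last offer at level $s$,
while holding $j$ residents. It gained at most one resident from then on, so
$i\le |M(h)|\le j+1$. Its offers never decrease in level, so
$\lambda(p)\le s\le b(h,j+1)\le b(p)$.

\smallskip\noindent
\emph{Proof of 2:} If $M(r)=h$, then $M(p)=r$ and both sides are $0$. Otherwise
$v(r),v(p)\in\{1,-1\}$. Put $t=\lambda(p)$ if $v(p)=1$, and $t=\lambda(p)-1$ if $v(p)=-1$.
Unless $t=-1$, hospital $h$ has made the offer $(t,r)$:
\begin{itemize}
\item If $p\in P(M)$, then $h$ has made the offer $(\lambda(p),M(p))$, and $(t,r)$ comes earlier
in its order.
\item If $p\notin P(M)$, then $h$ has a vacancy, so it stopped only after making every offer of
level at most $b(h,|M(h)|+1)$. This bound is at least $b(p)=t$.
\end{itemize}
Hence $r$ prefers her final pair $(\lambda(r),M(r))$ to $(t,h)$. This is also true when $t=-1$,
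since $\lambda(r)\ge0$. Thus $\lambda(r)\ge t$, and $\lambda(r)\ge t+1$ if $r$ ranks $h$ above
$M(r)$, that is, if $v(r)=1$. In either case
\[
2\lambda(r)\ \ge\ 2t+1+v(r)\ =\ 2\lambda(p)+v(p)+v(r). \qedhere
\]
\end{proof}

Summing these bounds gives the inequality from which everything else follows.

\begin{lemma}\label{lem:key}
$\Delta(N,M)\ \le\ 2\bigl(W(M)-W(N)\bigr)-2\max\{0,\,|M|-|N|\}$.
\end{lemma}

\begin{proof}
The residents not matched by $N$ each vote $0$ or $-1$, and at least $|M|-|N|$ of them vote $-1$.
The same holds for the positions not filled by $N$. These voters together contribute at most
$-2\max\{0,|M|-|N|\}$.

The other voters form the pairs $\{N(p),p\}$ with $p\in P(N)$. By part~2 of
Lemma~\ref{lem:local}, and since levels are non-negative, half the sum of their votes is at most
\[
\sum_{r\in\RR}\lambda(r)-\sum_{p\in P(N)}\lambda(p)
\ =\ \sum_{p\in P(M)}\lambda(p)-\sum_{p\in P(N)}\lambda(p)
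\ \le\ W(M)-W(N).
\]
The equality holds because residents unmatched in $M$ have level $0$. For the inequality, cancel
the positions filled by both matchings. Then use $\lambda(p)\le b(p)$ on $P(M)\setminus P(N)$, and
$\lambda(p)=b(p)$ on $P(N)\setminus P(M)$.
\end{proof}

\section{Maximum cardinality popular matching}\label{sec:pop}

We now bring back the lower quotas, and assume that $G$ has a feasible matching. For an integer
$k\ge1$, put $K=(k+1)n+1$ and run the algorithm with the budgets
\[
b(h,i)=\begin{cases}k+K & \text{if } i\le q^-(h),\\ k & \text{otherwise.}\end{cases}
\]
This takes $O(kn|E|)$ time. Every matching $N$ now has worth
$W(N)=k|N|+K\bigl(\sum_h q^-(h)-\df(N)\bigr)$. So for every \emph{feasible} $N$, writing
$d=|M|-|N|$, we get from \eqref{eq:trivial} and Lemma~\ref{lem:key} that
\begin{equation}\label{eq:main}
-2n\ \le\ \Delta(N,M)\ \le\ -2K\,\df(M)+2kd-2\max\{0,d\}.
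\end{equation}

\begin{lemma}\label{lem:feasible}
For every $k\ge1$, the output $M$ is feasible.
\end{lemma}

\begin{proof}
Apply \eqref{eq:main} to any feasible $N$. As $d\le n$, it gives $K\,\df(M)\le n+kn<K$. Hence
$\df(M)=0$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}]
Take $k=1$, so that the running time is $O(n|E|)$. The output $M$ is feasible, and for every
feasible $N$ inequality \eqref{eq:main} becomes
\[
\Delta(N,M)\ \le\ 2\min\{0,\,|M|-|N|\}.
\]
The right side is never positive, so $M$ is popular amongst the feasible matchings. It is
negative when $|N|>|M|$. Thus $M$ is more popular than every larger feasible matching, and none
of those is popular.
\end{proof}

\section{Popular matching amongst maximum cardinality feasible matchings}\label{sec:popmax}

Only the value of $k$ changes.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
Take $k=n+1$, so that the running time is $O(n^2|E|)$. The output $M$ is feasible by
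Lemma~\ref{lem:feasible}. For every feasible $N$, inequality \eqref{eq:main} gives
\[
-2n\ \le\ \Delta(N,M)\ \le\ 2(n+1)\bigl(|M|-|N|\bigr).
\]
The two ends show that $|N|\le|M|$, so $M$ is a maximum cardinality feasible matching. If
$|N|=|M|$, the right side gives $\Delta(N,M)\le0$. So $M$ is popular amongst the maximum
cardinality feasible matchings.
\end{proof}

\begin{remark}
With one textbook fact, part~2 also takes $O(n|E|)$ time. View matchings as one-to-one matchings
between residents and positions. A matching that is not maximum has an augmenting
path~\cite{Berge57}, and augmenting leaves no filled position empty. Hence some feasible $N$ has
$|N|\ge|M|$. Inequality \eqref{eq:main} holds for any $K\ge0$, and for this $N$ it gives
$K\,\df(M)\le n$. So $K=n+1$ suffices in Lemma~\ref{lem:feasible} for every $k$, and all budgets
in part~2 are then at most $2n+2$.
\end{remark}

\end{document}
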